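\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Descartes' rule and perturbations of $Q_4$]
{Descartes' rule of signs and the limit cycles of perturbed quadratic codimension four centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao proved that a quadratic perturbation of a codimension four center $Q_4$ produces at most five limit cycles from the period annulus, and that three can occur. Meng and Zhao recently lowered the bound to three. We give a short proof of the sharp bound, and hence of both theorems. The Taylor coefficients at the center of a derivative of the generating function come from the values of a cubic polynomial by operations that create no sign changes, and Descartes' rule applies. The proof uses no Picard--Fuchs equations, Wronskians, argument principle or computer algebra.
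\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A plane quadratic system with a center belongs to at least one of four classes \cite{Zo}: Hamiltonian ($Q_3^H$), reversible ($Q_3^R$), generalized Lotka--Volterra ($Q_3^{LV}$) and codimension four ($Q_4$). With $z=x+iy$, the last class has the normal form
\begin{equation}\label{Q4}
\dot z=-iz+4z^2+2|z|^2+(b+ic)\bar z^2,\qquad |b+ic|=2 .
\end{equation}
It is called generic if $c\neq0$. Write \eqref{Q4} as $\dot x=X(x,y)$, $\dot y=Y(x,y)$, and consider
\begin{equation}\label{pert}
\dot x=X(x,y)+\epsilon X_2(x,y,\epsilon),\qquad \dot y=Y(x,y)+\epsilon Y_2(x,y,\epsilon),
\end{equation}
where $X_2,Y_2$ are polynomials of degree at most two in $x,y$ whose coefficients are analytic in $\epsilon$.

As $\epsilon\to0$, a limit cycle of \eqref{pert} may tend to the center, to the outer boundary of its period annulus, or to a closed orbit of the annulus. The first case is governed by Bautin's theorem \cite{B}. We deal with the third. If $h$ labels the closed orbits, the displacement function, unless it vanishes identically, has the form
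\[
d(h,\epsilon)=\epsilon^kM_k(h)+O(\epsilon^{k+1}),\qquad M_k\not\equiv0 .
\]
The number of limit cycles emerging from the annulus is at most the number of zeros of $M_k$, and each simple zero gives one. Here and below zeros are counted with multiplicity. Iliev \cite{I98} computed these generating functions $M_k$ for the quadratic centers. For the resulting bounds in the other three classes see \cite{CLLZ,GGI,G,HI,Zo}.

For $Q_4$, \.Zo\l\k{a}dek \cite{Zo} conjectured that the exact bound is three. Iliev \cite{I97,I98} settled the two systems with $c=0$. In the generic case Gavrilov and Iliev \cite{GI} obtained the bound eight from Picard--Fuchs equations and the argument principle. Zhao \cite{Z} computed their equations explicitly, reduced the bound to five, and found three limit cycles. Meng and Zhao \cite{MZ} have now proved the conjecture. They use Picard--Fuchs and Riccati equations, a comparison function and two polynomial sign identities to show that a Wronskian of ratios of elliptic integrals does not vanish.

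We give a simpler proof of the following theorem of \cite{MZ}, which contains the main theorem of \cite{Z}.

\begin{theorem}\label{main}
At most three limit cycles of \eqref{pert}, and in particular at most five, emerge from the period annulus around the center of \eqref{Q4}. For suitable $X_2$ and $Y_2$, three limit cycles do emerge from it.
\end{theorem}

The proof counts sign changes of Taylor coefficients. One application of Stokes' formula writes the generating function in terms of a density $f$ of one variable, taken from a four-dimensional space that does not depend on $b,c$. The Taylor coefficients that we need are, up to positive weights and a common sign, binomial sums of certain coefficients $f_j$ of $f$. The $f_j$ in turn are weighted partial sums of the values of a cubic polynomial.

Section 2 recalls the generating function and introduces $f$. Section 3 contains two classical lemmas on sign changes. The expansions are computed in Section 4, Theorem \ref{main} is proved in Section 5, and Section 6 consists of comments.

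\section{The generating function}

Suppose that $c\ne0$, and put
\[
\kappa=\frac4{2+b}>1,\qquad \delta=\kappa-1,\qquad \Sigma=\Bigl(-\frac23,-\frac{2}{3\sqrt\kappa}\Bigr).
\]
From now on $x,y$ denote the auxiliary coordinates of \cite{GI}. For $h\in\Sigma$ let $D_h$ be the region bounded by the oval around $(1,1)$ of the curve
\[
H(x,y)=\tfrac23\delta x^3-\delta x^2y+\tfrac\kappa3y^3-y=h .
\]
Like \cite{MZ,Z}, we start from Iliev's formula \cite[Theorems 1 and 2(iii)]{I98}, in the coordinates of Gavrilov and Iliev \cite[Eq.~(8)]{GI}.

\begin{theorem}[\cite{GI,I98}]\label{iliev}
The closed orbits of the annulus can be labelled by $h\in\Sigma$ so that the generating function of every perturbation \eqref{pert} is
\begin{equation}\label{I}
I(h)=\iint_{D_h}\Bigl(\mu_1x^3+\mu_2x^2y+\mu_3y^3+\mu_4\frac{\kappa^2y^4-1}{x}\Bigr)dx\,dy
\end{equation}
for some $\mu\in\mathbb R^4$. Every nonzero function of this form is the generating function of some perturbation.
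\end{theorem}

Put $x=ty$ and
\[
u(t)=2t^3-3t^2+1=r(t)^2,\qquad r(t)=(t-1)\sqrt{2t+1}.
\]
Then $H=\frac13\gamma(t)y^3-y$ with $\gamma=1+\delta u$. Since $r'(t)=3t/\sqrt{2t+1}$, the map $r:(0,\frac32)\to(-1,1)$ has an analytic inverse, which we call $T$. In the variables
\begin{equation}\label{s}
s=1-\tfrac94h^2\in\bigl(0,1-\tfrac1\kappa\bigr),\qquad \tau=\frac{\sqrt{1-s}}{y},
\end{equation}
the inequality $H\le h$ becomes, for $t,y>0$,
\begin{equation}\label{ellipse}
\delta(1-s)\,u(t)+u(\tau)\le s .
\end{equation}
We have $s<1$ and $s<\delta(1-s)$. So $D_h$ lies in the square $0<t,\tau<\frac32$ and is an ellipse in the coordinates $r(t),r(\tau)$. In particular $I$ is analytic on $\Sigma$ and tends to $0$ as $h\to-\frac23$.

\begin{lemma}\label{density}
The functions \eqref{I} are exactly the functions
\begin{equation}\label{If}
I(h)=\iint_{D_h}f(t)\,y^4\,dt\,dy,\qquad f=a_1+a_2t+a_3u+a_4u'\log t,\quad a\in\mathbb R^4 .
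\end{equation}
\end{lemma}

\begin{proof}
As $dx\,dy=y\,dt\,dy$, the first three terms of \eqref{I} have the densities $f=t^3,\ t^2,\ 1$. For the fourth, let
\[
\varphi=\kappa\log t+\delta\bigl(\tfrac23t^3-\tfrac32t^2\bigr),\qquad\text{so that}\quad \varphi'=\gamma/t .
\]
Then
\[
dH\wedge d(\log t+\varphi y^2)=\Bigl(\tfrac23\gamma'\varphi\,y^4-\frac{\gamma^2y^4-1}{t}\Bigr)dt\wedge dy .
\]
This form has integral zero over $D_h$ by Stokes' formula, because $H$ is constant on the boundary. Adding it to $t^{-1}(\kappa^2y^4-1)\,dt\wedge dy$, we see that the fourth term has the density
\[
\frac{\kappa^2-\gamma^2}{t}+\tfrac23\gamma'\varphi
=\tfrac23\kappa\delta\,u'\log t+2\kappa\delta(3t-2t^2)-\delta^2\bigl(t^3+\tfrac19(u-1)u'\bigr).
\]
The densities $u'$ and $uu'$ contribute nothing, since $u$ takes equal values at the two ends of each section $y=\mathrm{const}$ of $D_h$. Modulo $u'=6(t^2-t)$, the functions $1,t^2,t^3$ and $1,t,u$ span the same space. Since $\kappa\delta\neq0$, the lemma follows.
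\end{proof}

\section{Some preliminary results}

Let $V(x_n)$ be the number of sign changes in a real sequence $x_0,x_1,\dots$, zero terms being ignored. The next two lemmas are classical; see \cite[Part V, Chapter 1]{PS}. The second is Descartes' rule with Laguerre's proof, whose first step is a form of Pringsheim's theorem.

\begin{lemma}\label{sums}
Neither the sequence $\sum_{j\le n}x_j$ nor the sequence $\sum_{j\le n}\binom njx_j$ has more sign changes than $(x_n)$.
\end{lemma}

\begin{proof}
It suffices to consider $x_0,\dots,x_N$. Inserting $x_{n-1}+x_n$ between $x_{n-1}$ and $x_n$ does not change $V$, and then deleting $x_n$ does not increase it. So the operation $x_n\mapsto x_{n-1}+x_n$ does not increase $V$. Performing it for $n=1,\dots,N$ gives the partial sums. Performing it for $n=N,N-1,\dots,k$, successively for $k=1,\dots,N$, gives the binomial sums by Pascal's rule.
\end{proof}

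\begin{lemma}\label{descartes}
Let $G\not\equiv0$ be real analytic at every point of $[0,R)$, with Taylor series $\sum g_ns^n$ at $0$. Then $G$ has at most $V(g_n)$ zeros in $(0,R)$.
\end{lemma}

\begin{proof}
Suppose that $V(g_n)=0$, say all $g_n\ge0$. The set of $\rho$ such that all derivatives of $G$ are nonnegative on $[0,\rho]$ contains $0$ and is closed in $[0,R)$. It is also open, by Taylor expansion at $\rho$. Hence $G$ is nondecreasing on $[0,R)$, and so positive on $(0,R)$.

If $0<V(g_n)<\infty$, choose $\lambda$ strictly between the indices of two consecutive nonzero coefficients of opposite sign. The function $s^{\lambda+1}(s^{-\lambda}G)'$ has the coefficients $(n-\lambda)g_n$, with one sign change fewer. Rolle's theorem and induction finish the proof.
\end{proof}

\section{Expansions at the center}

For $f$ analytic near $t=1$ and $j\in\mathbb Z$, let $\langle f\rangle_j$ be the coefficient of $r^{2j}$ in $f(T(r))T'(r)$. It vanishes for $j<0$, and by a change of variable
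\begin{equation}\label{res}
\langle f\rangle_j=\operatorname*{Res}_{t=1}\frac{f(t)\,dt}{r(t)^{2j+1}} .
\end{equation}
We write $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$, and $F$ for Gauss' hypergeometric series.

\begin{lemma}\label{coef}
Put $A_j=\langle1\rangle_j$ and $\ell_j=(j-\frac12)\langle u'\log t\rangle_j$. For $j\ge0$,
\[
A_j=\frac{(\frac16)_j(\frac56)_j}{\sqrt3\,(\frac12)_j\,j!},\qquad
\langle t\rangle_j=\frac{A_j}{1-6j},\qquad
\langle u\rangle_j=A_{j-1},\qquad
\ell_j-\ell_{j-1}=\langle t\rangle_{j-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{res}, $A_j$ and $\langle t-1\rangle_j$ are the coefficients of $\xi^{2j}$ and $\xi^{2j-1}$ in $(3+2\xi)^{-j-1/2}$. The binomial theorem gives
\[
A_j=\frac{(j+\frac12)_{2j}}{(2j)!}\,\frac{4^j}{27^j\sqrt3},\qquad \langle t-1\rangle_j=\frac{6j}{1-6j}A_j .
\]
The first two formulas follow, since $(j+\frac12)_{2j}=27^j(\frac16)_j(\frac56)_j$ and $(2j)!=4^j(\frac12)_j\,j!$.

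Next, $u=r^2$ and $d(fr^{1-2j})$ has no residue. Therefore
\[
\langle uf\rangle_j=\langle f\rangle_{j-1},\qquad (j-\tfrac12)\langle u'f\rangle_j=\langle f'\rangle_{j-1}.
\]
This gives the third formula, as well as $\langle u'\rangle_j=0$ and $\ell_j=\langle1/t\rangle_{j-1}$. Finally $(1-u)/t=t-u'/3$, so that $\ell_j-\ell_{j-1}=\langle(1-u)/t\rangle_{j-1}=\langle t\rangle_{j-1}$.
\end{proof}

The polynomial
\[
p(j)=(j-\tfrac16)(j-\tfrac56)
\]
is positive at every integer. Hence $P_n=p(0)p(1)\cdots p(n-1)>0$ for all $n\ge 0$, with $P_0=1$. As in \cite{GI}, we pass from $I$ to $G=hI'(h)-I(h)$, which we regard as a function of $s$.

\begin{proposition}\label{series}
Let $I$ be given by \eqref{If}, and put $f_j=\langle f\rangle_j$. For small $s>0$,
\begin{equation}\label{G}
G=-\frac{2\pi}{\sqrt{3\delta}}\sum_{n\ge0}\frac{P_n}{n!^2}
\Biggl(\sum_{j=0}^n\binom nj\frac{j!\,(\frac12)_j}{P_j\,\delta^j}\,f_j\Biggr)s^n .
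\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi(U)=\int_{T(-\sqrt U)}^{T(\sqrt U)}f\,dt$, so that $\Phi'(U)=\sum_jf_jU^{j-1/2}$ for small $U>0$. Integrating first in $t$, we have
\[
I=\int y^4\Phi(U)\,dy,\qquad U=\frac1\delta\Bigl(\frac{3(y+h)}{y^3}-1\Bigr),
\]
over the interval of $y>0$ on which $U\ge0$. The integrand vanishes at both ends. So we may differentiate under the integral sign to find $hI'$, and integrate by parts in $I$, without boundary terms:
\[
G=\int\bigl(hy^4U_h+\tfrac15y^5U_y\bigr)\Phi'(U)\,dy=-\frac6{5\delta}\int y(y-h)\,\Phi'(U)\,dy .
\]

Now substitute $y=\sqrt{1-s}/T(r)$, where $|r|\le\sqrt s$. By \eqref{ellipse}, $U=(s-r^2)/(\delta(1-s))$. Differentiating $9T'^2=2T^{-1}+T^{-2}$ gives $9T''=-T^{-2}-T^{-3}$, and then $9T'''=(2T^{-3}+3T^{-4})T'$. Since $h=-\frac23\sqrt{1-s}$, this means that
\[
y(y-h)\,|dy|=3(1-s)^{3/2}\,T'''(r)\,dr .
\]
Consequently
\begin{equation}\label{GK}
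G=-\frac{18}{5\sqrt\delta}\sum_{j\ge0}\frac{f_j}{\delta^j}K_j,\qquad
K_j=(1-s)^{2-j}\int_{-\sqrt s}^{\sqrt s}(s-r^2)^{j-1/2}\,T'''(r)\,dr .
\end{equation}
By Lemma \ref{coef}, the coefficient of $r^{2n}$ in $T'''$ is
\[
(2n+1)(2n+2)A_{n+1}=\frac5{9\sqrt3}\,\frac{(\frac76)_n(\frac{11}6)_n}{(\frac12)_n\,n!}.
\]
Odd powers of $r$ integrate to zero, and the beta integral gives
\[
\int_{-\sqrt s}^{\sqrt s}(s-r^2)^{j-1/2}r^{2n}\,dr=\pi\frac{(\frac12)_j(\frac12)_n}{(n+j)!}\,s^{n+j}.
\]
We use Euler's transformation \cite[Theorem 2.2.5]{AAR}, namely
\[
(1-s)^{\alpha+\alpha'-\nu}F(\alpha,\alpha';\nu;s)=F(\nu-\alpha,\nu-\alpha';\nu;s),
\]
and obtain
\begin{align*}
\frac{9\sqrt3}{5\pi}K_j&=\frac{(\frac12)_j}{j!}\,s^j(1-s)^{2-j}F\bigl(\tfrac76,\tfrac{11}6;j+1;s\bigr)\\
&=\frac{(\frac12)_j}{j!}\,s^jF\bigl(j-\tfrac16,j-\tfrac56;j+1;s\bigr)
=\frac{j!\,(\frac12)_j}{P_j}\sum_{n\ge j}\binom nj\frac{P_n}{n!^2}\,s^n .
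\end{align*}
For small $s$ the series \eqref{GK} converges absolutely, because $f_j$ grows at most geometrically and $K_j=O(s^j(1-s)^{-j})$ uniformly in $j$. Each $K_j$ is a power series with nonnegative coefficients. We may therefore interchange the sums, which gives \eqref{G}.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to count the sign changes of $(f_j)$.

\begin{proposition}\label{signs}
Let $f$ be as in \eqref{If}, with $a\ne0$. Then the sequence $(f_j)_{j\ge0}$ is not identically zero, and $V(f_j)\le3$.
\end{proposition}

\begin{proof}
Put
\[
\beta_j=(j-\tfrac12)f_j,\qquad E_j=\frac{(j-\frac12)A_j}{p(j)},\qquad W_j=\frac{E_j}{p(j-1)} .
\]
By Lemma \ref{coef}, $A_{j-1}=jE_j$. Hence $\beta_j=q(j)E_j+a_4\ell_j$, where
\[
q(j)=a_1p(j)-\tfrac16a_2(j-\tfrac56)+a_3\,j(j-\tfrac12).
\]
The same relation shows that, for $j\ge0$,
\[
E_{j-1}=j(j-\tfrac32)W_j,\qquad \ell_j-\ell_{j-1}=\frac{A_{j-1}}{7-6j}=-\tfrac16j(j-\tfrac{11}6)W_j .
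\]
Therefore $\beta_{-1}=0$ and
\begin{equation}\label{rec}
\beta_j-\beta_{j-1}=W_j\,C(j)\qquad(j\ge0),
\end{equation}
where
\[
C(j)=p(j-1)\,q(j)-j(j-\tfrac32)\,q(j-1)-\tfrac16a_4\,j(j-\tfrac{11}6).
\]
The terms of degree four cancel, so $\deg C\le3$.

The coefficient of $j^3$ in $C$ is half that of $j^2$ in $q$. So if $C\equiv0$, then $q$ has degree at most one. Taking $j=0$ and $j=\frac{11}6$ gives $q(0)=q(\frac56)=0$, whence $q\equiv0$ and $a=0$. Thus $C\not\equiv0$, and $(f_j)$ is not identically zero by \eqref{rec}.

We have $W_j>0$ for $j\ge1$, while $W_1=\frac{36}5A_0$ and $W_0=-\frac{18}{77}W_1$. By \eqref{rec}, $f_0=-2W_0C(0)$ has the sign of $C(0)$. For $j\ge1$, $f_j$ has the sign of
\[
\beta_j=W_1\bigl(C(1)-\tfrac{18}{77}C(0)\bigr)+\sum_{i=2}^jW_iC(i).
\]
By the operation in the proof of Lemma \ref{sums}, applied from the index $2$ onwards, $V(f_j)$ is at most the number of sign changes in
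\begin{equation}\label{seq}
C(0),\quad C(1)-\tfrac{18}{77}C(0),\quad C(2),\quad C(3),\quad\dots
\end{equation}

Suppose that \eqref{seq} has at least four sign changes. The sequence $C(0),C(1),C(2),\dots$ has at most three. So $C(0)\ne0$, say $C(0)>0$. Moreover $C(1)<\frac{18}{77}C(0)$, for otherwise the two sequences would have equally many sign changes. Thus \eqref{seq} begins with the signs $+,-$, and there are integers $2\le k<l<m$ with $C(k)>0$, $C(l)<0$, $C(m)>0$. Lagrange interpolation at $0,k,l,m$ gives
\[
C(1)=\frac{k-1}{k}\cdot\frac{l-1}{l}\cdot\frac{m-1}{m}\,C(0)+\lambda_kC(k)+\lambda_lC(l)+\lambda_mC(m),
\]
where $\lambda_k,\lambda_m>0$ and $\lambda_l<0$, because $0<1<k<l<m$. Hence
\[
C(1)>\tfrac12\cdot\tfrac23\cdot\tfrac34\,C(0)=\tfrac{18}{72}C(0)>\tfrac{18}{77}C(0),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c\ne0$, and let $I$ be given by \eqref{If} with $a\neq0$. By Proposition \ref{series}, $G$ is analytic on $0\le s<1-1/\kappa$. By \eqref{G}, Proposition \ref{signs} and Lemma \ref{sums}, its Taylor coefficients have at most three sign changes. They are not all zero, since the binomial transform is triangular. Lemma \ref{descartes} shows that $G$ has at most three zeros in $(0,1-1/\kappa)$.

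Now $(I/h)'=G/h^2$, and $I/h$ vanishes at the endpoint $h=-\frac23$. By Rolle's theorem $I$ has at most three zeros in $\Sigma$. Theorem \ref{iliev} and Lemma \ref{density} give the upper bound.

Given three distinct points of $\Sigma$, some $a\in\mathbb R^4\setminus\{0\}$ makes $I$ vanish at all of them. By the bound just proved, these zeros are simple. By Theorem \ref{iliev}, $I$ is the generating function of a perturbation \eqref{pert}. This perturbation has three limit cycles emerging from the annulus.

The two systems with $c=0$, $b=\pm2$, are reversible, and lie outside the range $1<\kappa<\infty$ treated in \cite{GI,Z}. For them, as in \cite{MZ}, we quote Iliev's theorems that the maximal number of limit cycles emerging from the annulus is exactly three: see \cite[Theorem 5]{I98} for $b=2$ and \cite[Theorem 1.2]{I97} for $b=-2$.
\end{proof}

\section{Comments}

1. The bound five of \cite{Z} does not need the interpolation step in Proposition \ref{signs}. The sequence \eqref{seq} differs in a single term from the values of a cubic, so it plainly has at most $3+2$ sign changes. The sharp bound costs only the inequality $72<77$.

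2. The densities in \eqref{If} already occur in Iliev's generating function for $b=2$, $c=0$. As recorded in \cite[Section 3]{GGI}, that function is
\[
\oint x^{-5}\bigl(\mu_1+\mu_2x+\mu_3x^{-2}+\mu_4(1-x^{-1})\log x\bigr)y\,dx,
\]
taken over the ovals of $\frac12y^2+\frac13x-\frac12x^2=hx^4$. The substitution $x=1/t$, $y=\eta/t^2$ turns it into $\oint f(t)\,\eta\,dt$ over $3\eta^2+u(t)=6h+1$, with $f$ as in \eqref{If}. Up to a common sign, its Taylor coefficients in $6h+1$ are positive multiples of the $f_j$. So Proposition \ref{signs} and Lemma \ref{descartes} recover the bound three in this case too. Lemma \ref{density} says that the same four densities serve for every generic center, and \eqref{G} says that $\kappa$ enters only through positive weights.

3. Like \cite{GI,MZ,Z}, this paper concerns the open annulus. It makes no claim about limit cycles that tend to the outer boundary.

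\end{document}
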